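# Secrecy of Product-Matrix Regenerating Codes by Direct Masking

Claude

*Autonomous unpublished manuscript*

*Abstract*—Shah, Rashmi and Kumar constructed regenerating codes that hide a message from an eavesdropper who reads some storage nodes and also watches some of them being repaired. Their codes cover all parameters at the minimum-bandwidth point, and all parameters with $d\ge 2k-2$ at the minimum-storage point. We give a short, self-contained proof of their result, for the same codes and over the same fields. For any message, we choose the random symbols so that the eavesdropper sees only zeros. This takes one step at the minimum-bandwidth point and three at the minimum-storage point. The secrecy proof involves no rank computation, no decoding of the random symbols and no entropy calculation. It also identifies the exact condition that the encoding matrix must satisfy at the minimum-storage point.

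## I. INTRODUCTION

A regenerating code [2] spreads a message over $n$ nodes, each holding $\alpha$ symbols of a finite field $\mathbb F_q$. It supports *reconstruction* of the message from any $k$ nodes, and *repair* of a failed node from any $d$ other nodes, each of which sends $\beta$ symbols. Here $k\le d\le n-1$. The two extremes of the tradeoff between storage and repair traffic are the minimum bandwidth regenerating (MBR) point, $\alpha=d\beta$, and the minimum storage regenerating (MSR) point, $\alpha=(d-k+1)\beta$. The product-matrix (PM) codes of [3] operate at these two points.

This paper concerns secrecy in the threat model of Shah, Rashmi and Kumar [1]. Fix integers $0\le\ell'\le\ell<k$.

*Definition 1 ($\{\ell,\ell'\}$ secrecy):* An eavesdropper selects a set $L$ of $\ell$ nodes and a subset $L'\subseteq L$ of $\ell'$ nodes. Its *view* consists of everything stored in $L$ and everything downloaded by the nodes of $L'$ in any repair. A code is $\{\ell,\ell'\}$ secure if every such view is independent of the message.

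Pawar, El Rouayheb and Ramchandran [4] bounded the number $B^{(s)}$ of message symbols in a secure code:

$$B^{(s)}\le\sum_{i=\ell}^{k-1}\min\big(\alpha,(d-i)\beta\big).\tag{1}$$

Their argument is brief. Repair nodes $1,\dots,k$ in this order, each with all its predecessors among its helpers, and call the resulting contents $W_1,\dots,W_k$. These determine the uniformly distributed message, while $(W_1,\dots,W_\ell)$ is independent of it. With logarithms to the base $q$, this gives $B^{(s)}\le\sum_{i=\ell}^{k-1}H(W_{i+1}\mid W_1,\dots,W_i)$. Term $i$ is at most $\alpha$. It is also at most $(d-i)\beta$, since only $d-i$ of the helpers lie outside $\{1,\dots,i\}$.

The main result of [1], which we prove here, is that for all $\ell$ and $\ell'$ the PM codes yield explicit $\{\ell,\ell'\}$ secure codes with exact repair in the following cases.

1) At the MBR point, for all $[n,k,d]$, with
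$$B^{(s)}=\sum_{i=\ell}^{k-1}(d-i)\beta.\tag{2}$$

2) At the MSR point, for all $[n,k,d\ge 2k-2]$, with
$$B^{(s)}=(k-\ell)(\alpha-\ell'\beta).\tag{3}$$

By (1), the first family always attains the secrecy capacity, and the second does so when $\ell'=0$.

The secrecy argument of [1] has three parts. It decodes the random symbols from the view and the message, bounds the rank of the view, and combines these facts through entropy identities. At the MSR point the first two parts are asserted in a proof sketch. The codes are treated at greater length in [5], and a variant without shortening appears in [6]. A second route, taken in [7], [8], precodes the data with a Gabidulin code. This makes the decoding part automatic, but it still needs the rank of the view, and it gives different codes over a large extension field.

We use instead the kernel criterion for privacy, which is standard in linear secret sharing [9]. Cramer, Damgård and Maurer [10] applied it to a symmetric matrix hiding one symbol. Sayyari and Langberg [11] analyse a random symmetric matrix in a basis containing the eavesdropper's vectors, and Duursma and Wang [12] describe PM-MSR codes by bilinear forms. Our MBR proof is a short application of these ideas, and the reconstruction, repair and shortening arguments are those of [3]. The part that is new, to our knowledge, is the three-step secrecy proof at the MSR point, together with the exact condition on the encoding matrix.

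That condition calls for a comment. The standard Vandermonde matrices satisfy it, so it restricts neither the parameters nor the field size of the explicit codes. However, it is stronger than the condition printed in [1], which admits some insecure codes. We show that our additional requirements follow from secrecy itself, so they exclude no secure code.

Section II sets out the method. Sections III and IV apply it at the MBR and MSR points. Section V discusses the condition on the encoding matrix and is not needed for the main result.

## II. APPROACH

It suffices to treat $\beta=1$, since $\beta$ copies of a code with independent randomness give the general case. A PM code has a public $(n\times d)$ *encoding matrix* $\Psi$, with rows $\psi_i^t$, and a linear space $V$ of $(d\times\alpha)$ *message matrices*. When $M\in V$ is encoded, node $i$ stores $\psi_i^tM$. Repair is exact, so $M$ never changes and the view is a linear function of $M$.

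In a secure code, certain entries of $M$ hold the message, and we say that $M$ *carries* that message. The encoder draws $M$ uniformly from the matrices in $V$ that carry the given message. For a fixed eavesdropper, call $Z\in V$ a *mask* if its view is identically zero.

*Lemma 1 (Masking):* If every message is carried by some mask, then the view is independent of the message.

*Proof:* Let $Z$ be a mask carrying $u$. The map $M\mapsto M+Z$ is a bijection from the matrices carrying $0$ to those carrying $u$, and it preserves the view. Hence the view has the same distribution for every $u$. ∎

Masks will be built with the next lemma. Say that a matrix has *property* $P(m)$ if every $(m\times m)$ submatrix within its first $m$ columns is nonsingular. Property $P(0)$ is vacuous. A Vandermonde matrix on distinct points has $P(m)$ for every $m$ up to its width.

*Lemma 2 (Completion):* Let $v_1^t,\dots,v_m^t$ be $m$ rows of a matrix with $N$ columns and property $P(m)$. Let $b_1,\dots,b_m\in\mathbb F_q^N$ satisfy $v_j^tb_i=v_i^tb_j$ for all $i\ne j$. Then there is exactly one way to overwrite the first $m$ rows and columns of a given symmetric $(N\times N)$ matrix $S$ so that it remains symmetric and $Sv_i=b_i$ for all $i$.

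*Proof:* By $P(m)$, the vectors $v_1,\dots,v_m$ and the unit vectors $e_{m+1},\dots,e_N$ form a basis. A symmetric bilinear form is specified freely and uniquely by its values on unordered pairs of basis vectors. The entries that are kept prescribe the values on the pairs $\{e_i,e_j\}$. The equations $Sv_i=b_i$ prescribe the value $e_j^tb_i$ on $\{v_i,e_j\}$ and the value $v_j^tb_i$ on $\{v_i,v_j\}$. Only the pairs $\{v_i,v_j\}$ with $i\ne j$ receive two prescriptions, and these agree by hypothesis. ∎

## III. SECURE MBR CODES FOR ALL $[n,k,d]$, $\{\ell,\ell'\}$

### A. Recap of the Secure PM-MBR Code

Here $\alpha=d$. The space $V$ consists of the symmetric $(d\times d)$ matrices that vanish outside their first $k$ rows and columns. As in [1], the matrix $\Psi$ has properties $P(d)$, $P(k)$ and $P(\ell)$. A Vandermonde matrix over any field with $q\ge n$ will do.

The first $\ell$ rows and columns of $M$ are random. The message occupies the entries $M_{ij}$ with $\ell<i\le k$ and $i\le j\le d$. There are $\sum_{i=\ell}^{k-1}(d-i)$ of these, as required by (2).

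### B. Information-theoretic Secrecy by One Completion

*Theorem 1 (Reconstruction and Repair):* Any $k$ nodes determine $M$. Any node can be repaired exactly with one symbol from each of any $d$ other nodes.

*Proof:* By linearity, reconstruction amounts to showing that $M=0$ whenever $k$ nodes store zero. In that case $M$ and the zero matrix both annihilate $k$ of the vectors $\psi_i$, and they agree outside the first $k$ rows and columns. The uniqueness in Lemma 2 gives $M=0$.

To repair node $f$, each helper $h$ sends $\psi_h^tM\psi_f$. By $P(d)$, these $d$ symbols determine $M\psi_f$, which is the transpose of the lost data. ∎

*Theorem 2 (Information-theoretic Secrecy):* The code is $\{\ell,\ell'\}$ secure for every $\ell'\le\ell$.

*Proof:* Take any $M\in V$ carrying the given message. By Lemma 2, overwrite its first $\ell$ rows and columns so that $M\psi_i=0$ for all $i\in L$. The result lies in $V$ and carries the same message. The nodes of $L$ now store and download only zeros, so it is a mask, and Lemma 1 applies. ∎

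*Example 1:* Let $\ell=1$, let the observed node have the row $[1\ \ a^t]$ of $\Psi$, and let $U$ be the lower right $((d-1)\times(d-1))$ block of $M$, which contains the message. The mask is

$$\begin{bmatrix}a^tUa&-a^tU\\-Ua&U\end{bmatrix}.$$

## IV. SECURE MSR CODES FOR ALL $[n,k,d\ge 2k-2]$, $\{\ell,\ell'\}$

We first take $d=2k-2$, so that $\alpha=k-1$ and $d=2\alpha$. Larger values of $d$ are handled at the end of the section.

### A. Recap of the Secure PM-MSR Code

The space $V$ consists of the matrices $M=[S_1\ \ S_2]^t$, where $S_1$ and $S_2$ are symmetric $(\alpha\times\alpha)$ matrices. The rows of $\Psi$ have the form $\psi_i^t=[\phi_i^t\ \ \lambda_i\phi_i^t]$. Thus node $i$ stores, written as a column,

$$y_i=S_1\phi_i+\lambda_iS_2\phi_i.\tag{4}$$

Let $\Phi$ be the matrix with rows $\phi_i^t$. The requirements are:

(a) $\Phi$ has $P(\alpha)$, $\Psi$ has $P(d)$, and the $\lambda_i$ are distinct;

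(b) $\Phi$ has $P(\ell)$, and if $\ell'<\ell$ it also has $P(\ell')$ and $P(\ell-1)$.

Both hold for the choice made in [3], namely $\phi_i^t=[1\ x_i\ \cdots\ x_i^{\alpha-1}]$ and $\lambda_i=x_i^\alpha$ with the $x_i^\alpha$ distinct, because $\Phi$ and $\Psi$ are then Vandermonde matrices.

The random symbols are placed as in [1]. They fill three regions, of which the first two may overlap:

1) the first $\ell'$ rows and columns of $S_2$;

2) the upper left $((\ell-1)\times(\ell-1))$ corner of $S_2$, which is empty if $\ell\le1$;

3) the first $\ell$ rows and columns of $S_1$.

All other entries hold the message. On and above the diagonal, $S_1$ has $\binom{k-\ell}{2}$ such entries, and $S_2$ has $j-\ell'$ of them in each column $j\ge\ell$. Their total is

$$\binom{k-\ell}{2}+\sum_{j=\ell}^{\alpha}(j-\ell')=(k-\ell)(\alpha-\ell'),$$

as required by (3).

### B. Information-theoretic Secrecy in Three Steps

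*Theorem 3 (Reconstruction and Repair):* Under (a), any $k$ nodes determine $M$. Any node can be repaired exactly with one symbol from each of any $d$ other nodes.

*Proof:* By (4) and symmetry,

$$\phi_j^ty_i-\phi_i^ty_j=(\lambda_i-\lambda_j)\,\phi_j^tS_2\phi_i.\tag{5}$$

Suppose that $k=\alpha+1$ nodes store zero. For each such node $i$, (5) shows that $S_2\phi_i$ is orthogonal to the vectors $\phi_j$ of the other $\alpha$ nodes, which form a basis. So $S_2\phi_i=0$, and then $S_1\phi_i=0$ by (4). These $\phi_i$ span $\mathbb F_q^\alpha$, so $M=0$.

To repair node $f$, each helper $h$ sends $\psi_h^tM\phi_f$. By $P(d)$, these symbols determine $M\phi_f$, that is, both $S_1\phi_f$ and $S_2\phi_f$. Equation (4) then gives $y_f$. ∎

*Theorem 4 (Information-theoretic Secrecy):* Under (a) and (b), the code is $\{\ell,\ell'\}$ secure.

*Proof:* Take any $(S_1,S_2)$ carrying the given message. We turn it into a mask in three steps. Step $r$ alters only region $r$, so the message is preserved.

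*Step 1:* By Lemma 2, overwrite the first $\ell'$ rows and columns of $S_2$ so that $S_2\phi_f=0$ for all $f\in L'$.

*Step 2:* Treat the pairs of distinct nodes $i,j\in L\setminus L'$ one at a time. Choose $w\ne0$, supported on the first $\ell-1$ coordinates and orthogonal to the $\ell-2$ vectors $\phi_h$ with $h\in L\setminus\{i,j\}$. By $P(\ell-1)$, both $w^t\phi_i$ and $w^t\phi_j$ are nonzero. We can therefore add a multiple of $ww^t$ to $S_2$ to make $\phi_j^tS_2\phi_i=0$. This leaves $S_2\phi_h$ unchanged for all $h\in L\setminus\{i,j\}$, so it disturbs neither Step 1 nor any other pair. At the end, $\phi_j^tS_2\phi_i=0$ for all distinct $i,j\in L$.

*Step 3:* For $i\in L$, put $b_i=-\lambda_iS_2\phi_i$. By Step 2, $\phi_j^tb_i=0=\phi_i^tb_j$ for $i\ne j$. By Lemma 2, overwrite the first $\ell$ rows and columns of $S_1$ so that $S_1\phi_i=b_i$ for all $i\in L$.

Now $y_i=0$ for every $i\in L$. For $f\in L'$ we have $S_2\phi_f=0$ and $S_1\phi_f=b_f=0$, so every symbol $\psi_h^tM\phi_f$ sent to $f$ is zero. Thus $M$ is a mask, and Lemma 1 applies. ∎

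For $d>2k-2$ we use shortening. Put $\delta=d-2k+2$, and take the code above with parameters $[n+\delta,k+\delta,d+\delta]$ and $\{\ell+\delta,\ell'\}$. This is possible because $d+\delta=2(k+\delta)-2$. That code has $\alpha=d-k+1$ and holds $(k-\ell)(\alpha-\ell')$ message symbols. Fix a set $D$ of $\delta$ nodes, restrict $V$ to the subspace $V_0$ on which these nodes store zero, and discard them.

The discarded nodes can take part in every reconstruction and repair at no cost, since their contents are known. By Theorem 3, what remains is an $[n,k,d]$ regenerating code. For secrecy, apply the proof of Theorem 4 to the sets $L\cup D$ and $L'$. For every message it produces a mask, and this mask lies in $V_0$. Hence every message can be encoded in $V_0$, and Lemma 1 applied to $V_0$ gives $\{\ell,\ell'\}$ secrecy. The encoder remains explicit, since it draws a uniform solution of a given linear system. This completes the proof of the main result.

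## V. DISCUSSION

The proof of Theorem 4 assigns one task to each random region. The first region hides the extra data downloaded in repair. The second hides the quantities (5), in which $S_1$ cancels. The third hides the rest of the stored data. Each region uses its own property in (b), whereas [1] asks only for (a) and $P(\ell)$. The following example shows that this is not enough.

*Example 2:* Take $[n,k,d]=[5,3,4]$, $\ell=2$, $\ell'=0$ and $q=11$. Let $x_i=i-1$, $\phi_i^t=[x_i^2\ \ 1]$ and $\lambda_i=x_i$. The five squares $x_i^2$ are distinct, and $\Psi$ is a Vandermonde matrix with permuted columns. So (a) and $P(2)$ hold, but $P(1)$ fails. The message $(u_1,u_2)$ is placed in

$$S_2=\begin{bmatrix}r&u_1\\u_1&u_2\end{bmatrix},$$

where $r$ is random. By (5), nodes 1 and 2 reveal $\phi_2^tS_2\phi_1=u_1+u_2$.

In fact, both additional requirements in (b) are always necessary.

*Proposition 1:* Suppose that the code of Section IV-A satisfies (a) and is $\{\ell,\ell'\}$ secure, with $\ell'<\ell$. Then $\Phi$ has $P(\ell')$ and $P(\ell-1)$.

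*Proof:* The zero view can occur when the message is zero, so by secrecy it can occur for every message. Thus, for all $L$ and $L'$, every message is carried by a mask. Let $A$ be the $(\alpha-\ell')$-dimensional space of vectors orthogonal to all $\phi_f$ with $f\in L'$. A mask satisfies $M\phi_f=0$ for $f\in L'$, so the columns of its $S_2$ and the contents of all nodes lie in $A$.

The last $\alpha-\ell'$ entries of the last column of $S_2$ are message symbols. The projection of $A$ onto the last $\alpha-\ell'$ coordinates is therefore surjective, and hence injective. So no nonzero vector of $A$ is supported on the first $\ell'$ coordinates. As $L'$ is arbitrary, this is $P(\ell')$.

By Theorem 3, a mask is determined by the contents of $k-\ell$ nodes outside $L$. The space of masks thus has dimension at most $(k-\ell)(\alpha-\ell')=B^{(s)}$. Since it maps onto the messages, no nonzero mask carries the zero message. If $P(\ell-1)$ failed, some $w\ne0$ supported on the first $\ell-1$ coordinates would be orthogonal to the vectors $\phi_h$ of $\ell-1$ nodes. Choose $L'$ among these nodes, and form $L$ by adding one more node $i$ to them. Then $(S_1,S_2)=(-\lambda_iww^t,\ ww^t)$ is a nonzero mask carrying the zero message, a contradiction. ∎

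The optimality of (3) for $\ell'\ge1$ is not part of the result of [1]. Later converse bounds for that case can be found in [7], [8].
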